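\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\lh}{\hat{\bf l}}
\newcommand{\dv}{\hat{\bf d}}
\newcommand{\vs}{{\bf v}_{\rm s}}
\newcommand{\ep}{\varepsilon}

\title{Critical Current of a Soliton in $^3$He-A\\ between Closely Spaced Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical current of a splay soliton in $^3$He-A between parallel plates has been known only numerically. We derive it from the two-dimensional hydrostatic theory, with proof, for plate separations $D$ small compared with the dipole length. In dipole units and in the Ginzburg-Landau region,
$j_{\rm c}D=\pi\sqrt3\,[1-0.109\,D^{4/3}+0.0381\,\lambda D^{16/9}+o(D^{16/9})]$.
Both decimal coefficients are obtained in closed form. The universal constant $\lambda$ is given by a variational formula and lies between $4/3$ and $1.468$. The fractional powers arise because the Freedericksz transition is subcritical at fixed current, and the soliton acts on it as a weak imperfection. The instability starts on the flanks of the soliton. The result is also obtained for a range of hydrostatic coefficients beyond their Ginzburg-Landau values.
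\end{abstract}

\section{Introduction}

A supercurrent in $^3$He-A can decay through a continuous motion of the orbital vector $\lh$. Its stability therefore depends on the texture, and the critical current can be calculated from the hydrostatic energy alone \cite{VW}. A dipole-unlocked soliton \cite{MK}, across which the spin vector $\dv$ is reversed relative to $\lh$, is a weak point for the flow.

Flow through a soliton in bulk liquid was treated variationally by Vollhardt and Maki \cite{VM} and numerically by Kopu, H\"anninen and Thuneberg \cite{KHT}. Between plates, the uniform texture has a Freedericksz transition \cite{dGR,Fetter}, which has been observed \cite{WCG}. Kopu and Thuneberg \cite{KT} combined the soliton and the plates in a numerical calculation in the Ginzburg-Landau region. For intermediate separations, $D\lesssim12\xi_{\rm d}$, they fitted the critical current by $j_{\rm c}D\approx4.5+0.17D$ in dipole units. They found it to lie below the Freedericksz current in this range. We know of no later calculation of this quantity, although channels much thinner than the dipole length $\xi_{\rm d}$ are now in experimental use \cite{Shook}.

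Here we solve the same model for narrow channels. The result is
\begin{equation}
\frac{j_{\rm c}D}{j_{\rm d}\xi_{\rm d}}=\pi\sqrt3\left[1-\frac{10^{1/3}}{2\pi^2}\Big(\frac D{\xi_{\rm d}}\Big)^{4/3}
+\frac{(4/9)^{2/3}10^{1/9}}{2\pi^2}\,\lambda\Big(\frac D{\xi_{\rm d}}\Big)^{16/9}+o(D^{16/9})\right],
\label{main}
\end{equation}
where $j_{\rm d}$ is the dipole current and $\lambda$ is defined in Eq.~(\ref{lambda}). We construct the stable soliton up to this current. We also show that, within the same accuracy, no weakly distorted soliton is stable above it. No ansatz is made for the texture.

Several ingredients are borrowed. The two-thirds power of a small imperfection is Koiter's law of elastic buckling \cite{Koiter}, which was applied to infinite columns in Ref.~\cite{ABC}. Testing an equation against the ground state of its linearization is standard for convex nonlinearities \cite{CR}. Equations of the type of our inner equation (\ref{inner}) have been studied before, see Ref.~\cite{Robinson}. We also recall work by C.-R. Hu on nonplanar flow textures in a slab, and claim no priority for the out-of-plane distortion found in Sec.~\ref{uniform}.

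\section{Hydrostatic theory}

The geometry is that of Ref.~\cite{KT}. The flow is along $x$, the plates are normal to $y$, and nothing depends on $z$. A large magnetic field along $z$ confines $\dv$ to the $xy$ plane. We set $\hbar/2m_3=\rho_\parallel=1$ and measure lengths in units of $D/\pi$. The liquid then fills $0<y<\pi$, the unit of current is $\pi j_{\rm d}\xi_{\rm d}/D$, and the small parameter is
\[
\delta=D/\pi\xi_{\rm d}.
\]
We write $\lh=(u,\sqrt{1-u^2-w^2},w)$, $\dv=(\cos\theta,\sin\theta,0)$ and
\[
\vs=v\hat{\bf x}+\nabla\phi+\frac{w\nabla u-u\nabla w}{1+l_y},
\]
which solves the Mermin-Ho relation. With $\rho=\rho_\perp/\rho_\parallel$, $\rho_0=\rho-1>0$ and $\tau=\lh\cdot\nabla\times\lh$, the energy density \cite{KHT} is $f_{\rm o}+f_{\rm s}$, where
\begin{align}
f_{\rm o}&=\tfrac12\rho\,\vs^2-\tfrac12\rho_0(\lh\cdot\vs)^2-(\lh\cdot\vs)\tau
+\tfrac12K_{\rm s}(\nabla\cdot\lh)^2+\tfrac12K_{\rm t}\tau^2+\tfrac12K_{\rm b}|\lh\times\nabla\times\lh|^2,\nonumber\\
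f_{\rm s}&=\tfrac12K_6|\nabla\theta|^2+\tfrac12(K_5-K_6)(\lh\cdot\nabla\theta)^2+\tfrac12\delta^2[1-(\lh\cdot\dv)^2].
\label{energy}
\end{align}
All the $K$'s are positive. The coefficient $C_0$ of the third term has been set equal to $\rho_\parallel$. The term proportional to $\vs\cdot\nabla\times\lh$ has been omitted: by partial integration it becomes $w(\nabla\times\vs)_z$, which is a Jacobian of $(u,w)$ and integrates to zero.

The functional of Ref.~\cite{KT} with $\gamma=3$ has this form. To see it, substitute
$\nabla_i\hat{\bf m}=-v_{{\rm s},i}\hat{\bf n}-(\hat{\bf m}\cdot\nabla_i\lh)\lh$ and
$\nabla_i\hat{\bf n}=v_{{\rm s},i}\hat{\bf m}-(\hat{\bf n}\cdot\nabla_i\lh)\lh$. This gives
\begin{equation}
\rho=2,\quad K_{\rm s}=K_{\rm t}=\tfrac12,\quad K_{\rm b}=\tfrac32,\quad K_5=1,\quad K_6=2.
\label{GL}
\end{equation}
We allow any coefficients that satisfy
\begin{equation}
\rho K_{\rm b}>1,\qquad K_{\rm s}(\rho K_{\rm b}-1)>\rho_0K_{\rm b}(1-K_{\rm t}),\qquad g>0,
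\label{hyp}
\end{equation}
where
\begin{equation}
\mu=\rho_0+\frac{K_{\rm s}}{K_{\rm b}},\qquad g=\frac{9\rho}{8\rho_0K_{\rm b}}-\frac\mu2 .
\label{mug}
\end{equation}
For the values (\ref{GL}), $\mu=4/3$, $g=5/6$, and all three inequalities hold strictly.

In an infinite channel with mean current density $j=\rho v$, the textures are the stationary points of
\[
{\cal F}=\frac2\pi\iint\left(f_{\rm o}+f_{\rm s}-\tfrac12\rho v^2-\rho v\phi_x\right)dx\,dy .
\]
At the plates $u=w=0$, and the natural boundary conditions are $\phi_y=\theta_y=0$. We always take the $y$ average of the equation for $\phi$ in its integrated form, which says that the current is $j$. A texture is \emph{stable} if the second variation ${\cal F}''$ is nonnegative. The criterion $\partial j/\partial v=0$ of Ref.~\cite{KT} corresponds to a degeneracy of this second variation at fixed current.

Let $\|\cdot\|_k$ be the H\"older norm $C^{k,1/2}$. For the orbital fields $Z=(u,w,\phi)$ we put
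\[
\|Z\|=\|u\|_2+\|w\|_2+\|\nabla\phi\|_1,\qquad
|Z|^2=\iint\left(|\nabla u|^2+|\nabla w|^2+|\nabla\phi|^2\right).
\]
If $\lh$ is held fixed along $y$, the soliton is the kink $\sin\theta_0=\tanh(\delta x/\sqrt{K_6})$. In general, by a \emph{soliton} we mean a stationary point for which $u,w,\nabla\phi,\theta-\theta_0$ belong to $H^1$, the norms $\|Z\|$ and $\|\nabla\theta\|_1$ are finite, and $|\theta|\le\pi$. Constants denoted by $c$, $C$ or implied by $\lesssim$ do not depend on $\delta$.

\section{Uniform initial state}
\label{uniform}

We first leave out $f_{\rm s}$ and expand about $Z=0$. After a partial integration the second variation is
\begin{multline}
Q_v(Z)=\frac2\pi\iint\Big[\rho\phi_x^2+(\phi_y-\rho_0vu+w_x)^2-\rho\rho_0v^2u^2\\
+K_{\rm s}u_x^2+(K_{\rm t}-1)w_x^2+K_{\rm b}(u_y^2+w_y^2)\Big].
\label{Q}
\end{multline}
Let $L_v$ be its differential operator, and define
\[
v_{\rm F}^2=\frac{K_{\rm b}}{\rho\rho_0},\qquad j_{\rm F}=\rho v_{\rm F},\qquad \ep=1-\frac{j^2}{j_{\rm F}^2}.
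\]
Here $v_{\rm F}$ is the threshold of de Gennes and Rainer \cite{dGR}, and $j_{\rm F}=\sqrt3$ for the values (\ref{GL}). A subscript F means $v=v_{\rm F}$. The critical mode is $e=(\sin y,\,0,\,-\rho_0v_{\rm F}\cos y)$. We measure its amplitude by
\[
A(x)=\Pi Z=\frac{2}{\pi K_{\rm b}\mu}\int_0^\pi\left(K_{\rm s}u\sin y-\rho\rho_0v_{\rm F}\phi\cos y\right)dy,
\]
so that $\Pi e=1$, and write $Z=Ae+Y$ with $\Pi Y=0$. The round bracket in Eq.~(\ref{Q}) vanishes on $a(x)e$. It follows that
\begin{equation}
Q_{\rm F}(ae,Z)=K_{\rm b}\mu\int a'A'\,dx
\label{orth}
\end{equation}
exactly, so the two parts of $Z$ are orthogonal with respect to $Q_{\rm F}$.

\begin{lemma}\label{linear}
For $\ep\ge\ep_0>0$ we have $Q_v(Z)\ge c|Z|^2$ and $\|Z\|\le C\|L_vZ\|_0$, with constants depending on $\ep_0$. At threshold, $Q_{\rm F}(Y)\ge c|Y|^2$ and $\|A''\|_0+\|Y\|\le C\|L_{\rm F}Z\|_0$.
\end{lemma}

\begin{proof}
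The form is diagonal in the modes $u,w\propto e^{ikx}\sin ny$, $\phi\propto e^{ikx}\cos ny$. For $n=0$ only $\rho\phi_x^2$ is present. For $n\ge1$ put $s=\rho k^2/(\rho k^2+n^2)$ and $z=\rho_0v$. Minimization over $\phi$ leaves a Hermitian form in $(u,w)$ with
\[
q_{11}=K_{\rm b}(n^2-1+\ep)+K_{\rm s}k^2+sz^2,\quad
q_{22}=n^2(K_{\rm b}-s/\rho)+K_{\rm t}k^2,\quad |q_{12}|=sz|k|.
\]
With $K'=K_{\rm b}-1/\rho>0$ and $\ep\ge0$, we have $q_{22}\ge K'+K_{\rm t}k^2$ and
\[
\det q\ge K_{\rm b}K'(n^2-1+\ep)+k^2\left[K_{\rm s}K'-z^2s(s-K_{\rm t})\right].
\]
Since $z^2\le\rho_0K_{\rm b}/\rho$ and $s(s-K_{\rm t})\le\max(0,1-K_{\rm t})$, the square bracket is positive by (\ref{hyp}). The only null vector is therefore $e$, at $n=1$, $k=\ep=0$. For large $n^2+k^2$ the highest-order terms dominate. They are uniformly positive because $(\rho k^2+n^2)(K_{\rm t}k^2+K_{\rm b}n^2)>n^2k^2$. This gives the bounds on the forms.

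Equation (\ref{orth}) bounds $A''$ by $L_{\rm F}Z$, and $L_{\rm F}(Ae)$ is proportional to $A''$. It remains to bound $Y$ by $L_{\rm F}Y$. The Schauder estimates for elliptic boundary problems \cite{ADN} give $\|Y\|\lesssim\|L_{\rm F}Y\|_0+\sup(|u|+|w|+|\nabla\phi|)$. If the last term could not be dropped, a limit of normalized translates would be a bounded nonzero solution of $L_{\rm F}Y=0$ with $\Pi Y=0$. Its Fourier transform would be supported at $n=1$, $k=0$. It would then be a multiple of $e$, and hence zero. The same argument applies for $\ep\ge\ep_0$.
\end{proof}

Next we need the quartic term. Consider fields for which $u,w,\phi_y$ depend only on $y$, and $\phi_x=\chi$ is constant. At $v=v_{\rm F}$, expand the orbital part of ${\cal F}$ per unit length in homogeneous terms as $\frac12Q^0+P_3+P_4+\dots$. For $w=0$ it is even in $(u,\phi_y)$, so $P_3(e)=0$. Let $Y_2$ be the minimizer of $\frac12Q^0(Y)+P_3'(e)Y$ with $\Pi Y_2=0$. Then
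\begin{equation}
P_3'(e)=-Q^0(Y_2,\cdot),\qquad P_4(e)-\tfrac12Q^0(Y_2)=-\tfrac14K_{\rm b}\,g .
\label{quartic}
\end{equation}

To prove the second relation, note that its left side is the coefficient of $A^4$ after minimization over everything except the critical mode. This coefficient is unchanged by adding a multiple of $e$ to $Y_2$. Put $V=v+\chi$ and $\tau=uw'-wu'$. Exact minimization over $v_{{\rm s},y}$ gives
\[
f_{\rm o}=\frac\rho2V^2-\frac{\rho(\rho_0Vu+\tau)^2}{2\rho_0[1+\rho_0(u^2+w^2)]}
+\frac{K_{\rm b}}2(u'^2+w'^2)+\frac{K_{\rm s}}2l_y'^2+\frac12\Big(K_{\rm t}-K_{\rm b}+\frac1{\rho_0}\Big)\tau^2 .
\]
Take $u=A\sin y$ and $w,\chi=O(A^2)$; a correction of order $A^2$ to $u$ cannot lower the energy at order $A^4$. Under the integral $u\tau$ equals $\frac32u^2w'$, so the fourth-order terms are
\[
\tfrac12\rho\chi^2-\rho\rho_0v\chi u^2+\tfrac12\rho_0K_{\rm b}u^4+\tfrac12K_{\rm s}u^2u'^2
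-\tfrac32\rho v\,u^2w'+\tfrac12K_{\rm b}w'^2 .
\]
The minimum is at $\chi=\frac12\rho_0vA^2$ and $w=-(3\rho v/8K_{\rm b})A^2\sin2y$. The $y$ average there is
\[
A^4\left[-\frac{\rho_0K_{\rm b}}8+\frac{3\rho_0K_{\rm b}}{16}+\frac{K_{\rm s}}{16}-\frac{9\rho}{64\rho_0}\right]=-\frac{K_{\rm b}g}8A^4 .
\]
Multiplication by two, for the normalization of ${\cal F}$, gives Eq.~(\ref{quartic}).

The positive term of $g$ comes entirely from the out-of-plane component $w$. A planar calculation would give $g=-\mu/2$ and a stable tilted state. With $w$ included, the tilted branch has $\ep\simeq gA^2$ and lies below the threshold current. Its initial slope is $dj/dV=\rho g/(g-\rho_0)$, which equals $-10$ for the values (\ref{GL}).

\section{Flow with a soliton}

We define
\begin{equation}
\ep_*=3g^{1/3}\Big(\frac{\delta^2}{\pi K_{\rm b}}\Big)^{2/3},\qquad
\sigma=\Big(\frac{2\mu\delta^2}{3K_6\ep_*}\Big)^{1/3},
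\label{scales}
\end{equation}
so that $\ep_*\propto\delta^{4/3}$ and $\sigma\propto\delta^{2/9}$, and
\begin{equation}
\lambda=\inf_\psi\ \frac{\int\left(\psi''^2/4\psi+X^2\psi\right)dX}{\int\psi\,dX}.
\label{lambda}
\end{equation}
The infimum is over nonnegative $C^2$ functions of compact support, with the integrand taken as zero where $\psi=0$.

\begin{theorem}
Assume (\ref{hyp}). There is a constant $r>0$ such that the following holds as $\delta\to0$.

(a) There is a continuous family of stable solitons with $\|Z\|<r$ for $0\le j<j_{\rm c}$. It ends where ${\cal F}''$ ceases to be positive definite modulo translations, and
\begin{equation}
1-j_{\rm c}^2/j_{\rm F}^2=\ep_*\left[1-\lambda\sigma^2+o(\sigma^2)\right].
\label{general}
\end{equation}

(b) Every stable soliton with $\|Z\|\le r$ satisfies $\ep\ge\ep_*[1-\lambda\sigma^2-o(\sigma^2)]$.
\end{theorem}

For the values (\ref{GL}), $\ep_*=10^{1/3}\pi^{-2}(D/\xi_{\rm d})^{4/3}$ and $\sigma^3=\frac49\,10^{-1/3}(D/\xi_{\rm d})^{2/3}$. Equation (\ref{general}) then gives Eq.~(\ref{main}). In this section we reduce the problem to one equation for $A$. The proof is completed in Sec.~\ref{critical}.

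\subsection{The spin vector}

Let $\Theta(x)$ be the $y$ average of $\theta$.

\begin{lemma}\label{spin}
For a soliton with small $\|Z\|$ and $\delta$, we have $\|\nabla\theta\|_1\lesssim\delta$ and $\|\theta-\Theta\|_2\lesssim\delta(\|Z\|+\delta)$. Suppose that $\|Z\|,\delta\to0$, and put $t=\delta x$. Then any translates of $\Theta$ converge along a subsequence, locally in $C^1$, to a solution of
\begin{equation}
K_6\Theta_{tt}=-\sin\Theta\cos\Theta,\qquad K_6\Theta_t^2\le\cos^2\Theta .
\label{pendulum}
\end{equation}
If also $\sup|\theta-\theta_0|\le1/10$ and $\iint(\theta-\theta_0)\theta_0'=0$, then $\sup|\theta-\theta_0|\to0$.
\end{lemma}

\begin{proof}
The equation for $\theta$ is
\[
\nabla\cdot\left[K_6\nabla\theta+(K_5-K_6)\lh(\lh\cdot\nabla\theta)\right]=-\delta^2(\lh\cdot\dv)(\lh\cdot\partial_\theta\dv).
\]
Let $N=\|\nabla\theta\|_1$. The operator $K_6\partial_x^2+K_5\partial_y^2$ is invertible on functions of zero $y$ average. Hence $\|\theta-\Theta\|_2\lesssim\|Z\|N+\delta^2(1+N)$.

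The averaged spin current is $J=K_6\Theta'+O(\|Z\|N)$. It obeys $|J'|\lesssim\delta^2$ and $\|J'\|_0\lesssim\delta^2(1+N)$. Integrating $J$ over a length $1/\delta$ and using $|\Theta|\le\pi$ gives $|J|\lesssim\delta+\|Z\|N$. Thus $N\lesssim\delta+(\|Z\|+\delta^2)N$, which proves both bounds.

Now $K_6\Theta_t=J/\delta+O(\|Z\|)$ and $(J/\delta)_t=-\sin\Theta\cos\Theta+O(\|Z\|+\delta)$. This gives the convergence. The inequality in (\ref{pendulum}) holds for every bounded solution of the pendulum equation. Such a solution is periodic, constant or a kink. If it stays within $1/10$ of $\theta_0$, it is a translate of $\theta_0$, and the orthogonality condition makes the translation zero. If it stays within $1/10$ of $\pm\pi/2$, it is constant. These two cases give the uniform convergence.
\end{proof}

\subsection{The amplitude equation}

Put
\[
M=\max\left(\sup|A|,\ |\ep|^{1/2},\ \delta^{2/3}\right),\qquad h=\frac{2\delta^2}{\pi K_{\rm b}},
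\]
and let $E$ be the bottom of the spectrum of
\[
S=-\mu\,\partial_x^2+\ep-3gA^2 .
\]
We denote the variations of $Z$ and $\theta$ by $\zeta$ and $\vartheta$.

\begin{lemma}\label{reduction}
For a soliton with small $\|Z\|$, $|\ep|$ and $\delta$, we have $\|Z\|\lesssim M$, $|A'|\lesssim M^2$, $|A''|\lesssim M^3$, and uniformly in $x$
\begin{equation}
-\mu A''+\ep A-gA^3=h\sin2\Theta+O(M^4).
\label{amp}
\end{equation}
If the soliton is stable, then $E\ge-CM^3$. Conversely, if $E\ge CM^3$ and $\sup|\theta-\theta_0|$ is small, then ${\cal F}''$ is coercive on variations with $\iint\vartheta\theta_0'=0$.
\end{lemma}

\begin{proof}
The orbital equations have the form
\[
L_{\rm F}Z=-(L_v-L_{\rm F})Z-{\cal N}(Z)-\partial f_{\rm s}/\partial Z,
\]
where ${\cal N}$ collects the nonlinear terms and $\|{\cal N}(Z)\|_0\lesssim\|Z\|^2$. The last term is $O(\delta^2)$ by Lemma \ref{spin}. Lemma \ref{linear} gives $\|A''\|_0+\|Y\|\lesssim|\ep|\,\|Z\|+\|Z\|^2+\delta^2$. Therefore $\|Z\|\lesssim M$ and $\|Y\|\lesssim M^2$.

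Write $Y=A^2Y_2+R$. A product such as $A^2Y_2$ means that $u$, $w$, $\phi-\bar\phi$ and $\chi=\bar\phi_x$ are multiplied, the bar denoting the $y$ average. By the definition of $Y_2$, the quadratic terms without derivatives of $A$ cancel. Applying Lemma \ref{linear} to $Ae+R$ gives
\[
\|A''\|_0+\|R\|\lesssim M^3+M\|A'\|_1 .
\]
The interpolation $\|A'\|_1\lesssim(M\|A''\|_0)^{1/2}+\|A''\|_0$ now yields $\|A''\|_0+\|R\|\lesssim M^3$ and $\|A'\|_1\lesssim M^2$.

We test the equations with $a(x)e$. Up to $O(M^4)$, the contributions are as follows.
\begin{itemize}
\item The linear terms give $K_{\rm b}(-\mu A''+\ep A)$, by Eqs.~(\ref{Q}) and (\ref{orth}).
\item The cubic energy of $Ae$ has the form $\int(c_1A^2A'+c_2AA'^2)dx$, because $P_3(e)=0$. Its first term is a total derivative, and the variation of its second term is $O(M^4)$.
\item The other nonlinear orbital terms give $[4P_4(e)+2P_3'(e)Y_2]A^3=-K_{\rm b}gA^3$, by Eq.~(\ref{quartic}).
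\item Lemma \ref{spin} gives $\lh\cdot\nabla\theta=O(M\delta)$, so $\partial f_{\rm s}/\partial u=-\frac12\delta^2\sin2\Theta+O(M\delta^2)$. Its projection is $-K_{\rm b}h\sin2\Theta$.
\end{itemize}
Their sum is Eq.~(\ref{amp}).

For the second variation write $\zeta=ae+\eta$ with $\Pi\eta=0$. Put $I=\int(a'^2+M^2a^2)dx$. We insert $Z=Ae+A^2Y_2+R$ and keep all terms that are not bounded by $CM(I+|\eta|^2)$. Terms of type $Aaa'$ and $A'a^2$ come only from the total derivative above, and cancel. In terms of type $Aa\,\partial_x\eta$, other than those containing $\chi$, the derivative can be moved onto $Aa$, and they are then negligible. The orbital part that remains is
\begin{multline*}
Q_{\rm F}(\eta)+\int\Big\{K_{\rm b}(\mu a'^2+\ep a^2)-4aA\,Q^0(Y_2,\eta)\\
+\left[12P_4(e)-2Q^0(Y_2)\right]A^2a^2\Big\}dx .
\end{multline*}
Completing the square and using Eq.~(\ref{quartic}), we obtain
\begin{equation}
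{\cal F}_{\rm o}''=K_{\rm b}\int aSa\,dx+Q_{\rm F}(\eta-2aAY_2)+O(M)\,(I+|\eta|^2).
\label{hess}
\end{equation}
The $\zeta\zeta$ part of the second variation of $f_{\rm s}$ is $O(\delta^2)$ and belongs to the same error. Choosing $\vartheta=0$ and $\eta=2aAY_2$ shows that stability implies $E\ge-CM^3$. Here we used $I\lesssim\int(aSa+CM^2a^2)dx$.

For the converse, put $I_\vartheta=\iint(|\nabla\vartheta|^2+\delta^2\vartheta^2)$. Up to a small multiple of $I_\vartheta$, the $\vartheta\vartheta$ part is
\[
\frac2\pi\iint\left\{K_6\vartheta_x^2+K_5\vartheta_y^2+\delta^2\left[1-2\,{\rm sech}^2(\delta x/\sqrt{K_6})\right]\vartheta^2\right\}.
\]
This P\"oschl-Teller form has the zero mode $\theta_0'$, and the rest of its spectrum starts at $\delta^2$. It is therefore at least $cI_\vartheta$ when $\vartheta$ is orthogonal to $\theta_0'$. The mixed terms are bounded by $C(\delta/M)(I+|\eta|^2)^{1/2}I_\vartheta^{1/2}$. Since $(\delta/M)^2\le M$, they are absorbed by $\frac12cI_\vartheta$ and the error in Eq.~(\ref{hess}). Lemma \ref{linear} controls the second term of Eq.~(\ref{hess}), and the claim follows.
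\end{proof}

\subsection{Stable amplitudes}

Far from a soliton the texture is uniform. Take there $\vartheta=0$ and $\zeta=a(x)(\sin y,0,-\rho_0v\cos y)$, with a broad $a$. This shows that stability requires
\begin{equation}
\ep\ge-\delta^2/K_{\rm b}.
\label{far}
\end{equation}
Near the soliton the condition is stronger.

\begin{lemma}\label{local}
Along any sequence of stable solitons with $\|Z\|,\ep,\delta\to0$, we have $\ep\ge\ep_*(1-o(1))$ and $M\lesssim\ep^{1/2}$. Uniformly in $x$,
\begin{equation}
3gA^2\le\ep(1+o(1)),\qquad \ep A-gA^3=h\sin2\Theta+o(\ep^{3/2}).
\label{root}
\end{equation}
\end{lemma}

\begin{proof}
Choose any points $x_n$ and consider $A(x_n+\xi/M)/M$. Since $\delta/M\to0$, the angle $\Theta$ becomes constant on this scale. By Lemma \ref{reduction}, a subsequence converges to a bounded solution $\alpha(\xi)$, with bounded derivative, of
\[
-\mu\alpha''+\bar\ep\alpha-g\alpha^3=\bar h .
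\]
Here $\bar\ep=\lim\ep/M^2$ and $\bar h=\lim hM^{-3}\sin2\Theta(x_n)$. The operator $-\mu\partial_\xi^2+\bar\ep-3g\alpha^2$ is nonnegative, and it annihilates $\alpha'$.

Suppose that $\alpha'$ has a zero but does not vanish identically. Keep $\alpha'$ on one side of the zero and cut it off smoothly over a length $\Lambda$. The quadratic form of this function is $O(1/\Lambda)$. Rounding its corner lowers the form by a fixed amount, which is impossible for large $\Lambda$. Thus $\alpha$ is constant or strictly monotone.

In the monotone case $\alpha$ would connect two different roots of $\bar\ep\alpha-g\alpha^3=\bar h$. By stability both would satisfy $3g\alpha^2\le\bar\ep$. But the cubic is strictly increasing on that interval. Hence $\alpha$ is a constant root with $3g\alpha^2\le\bar\ep$.

Apply this first where $|A|$ is nearly maximal, and then where $\Theta=\pi/4$. We get $\bar\ep\ge0$, $3g\sup A^2\le\ep+o(M^2)$, and $\lim h/M^3\le2g(\bar\ep/3g)^{3/2}$. If $\bar\ep$ were zero, all three quantities defining $M$ would be $o(M)$. So $\bar\ep>0$. The last inequality then reads $\ep\ge\ep_*(1-o(1))$, and the remaining statements follow.
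\end{proof}

Lemma \ref{local} has the following consequence, by contradiction. For a sufficiently small fixed $r$, every stable soliton with $\|Z\|,|\ep|,\delta\le r$ obeys
\begin{equation}
\ep>0,\qquad\|Z\|\le C\ep^{1/2}.
\label{apriori}
\end{equation}

\section{Critical current}
\label{critical}

Equation (\ref{root}) first loses its solution where $|\sin2\Theta|=1$. Let $\Theta(x_+)=\pi/4$ and suppose that $\ep/\ep_*\to1$. With $A_*=(\ep_*/3g)^{1/2}$ we have $h=\frac23\ep_*A_*$, and $M$ is of order $\sigma^3$. We substitute
\[
\ep=\ep_*(1+\sigma^2\kappa),\qquad A=A_*(1-\sigma b),\qquad x-x_+=\Big(\frac{\mu}{\ep_*\sigma}\Big)^{1/2}X .
\]
Then $\delta(x-x_+)=(3K_6/2)^{1/2}\sigma X$. The amplitude equation and the operator $S$ become
\begin{gather}
b''=\left(1-\tfrac13\sigma b\right)b^2-W-\kappa(1-\sigma b)+O(\sigma),\qquad
W=\frac{2(1-\sin2\Theta)}{3\sigma^2},\label{inner}\\
S=\ep_*\sigma\left(-\partial_X^2+2b-\sigma b^2+\sigma\kappa\right).\label{innerS}
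\end{gather}
For the kink, $W\to X^2$, and the limit of Eq.~(\ref{inner}) is $b''=b^2-X^2-\kappa$.

\subsection{Upper limit for the current}

We prove part (b). There is nothing to prove if $\ep\ge\ep_*$. Otherwise Eqs.~(\ref{far}) and (\ref{apriori}) give $\ep\to0$ and $\|Z\|\to0$, and Lemma \ref{local} gives $\ep/\ep_*\to1$.

Fix a function $\psi$ for which the quotient in Eq.~(\ref{lambda}) is finite. On its support $\sigma b\to0$ by Eq.~(\ref{root}). Also $W\le X^2+o(1)$ there, by the inequality in (\ref{pendulum}). Multiply Eq.~(\ref{inner}) by $\psi$, integrate, and complete the square in $b$:
\begin{align*}
\kappa\int(1-\sigma b)\psi&=\int\left[\left(1-\tfrac13\sigma b\right)b^2\psi-b\psi''-W\psi\right]+O(\sigma)\\
&\ge-\int\left(\frac{\psi''^2}{4\psi}+X^2\psi\right)-o(1).
\end{align*}
Hence $\liminf\kappa\ge-\lambda$, which is (b).

\subsection{The stable branch}

Fix $r_1\le1/10$ so small that the converse part of Lemma \ref{reduction} applies for $\sup|\theta-\theta_0|\le r_1$. Decrease $r$ until Lemma \ref{spin} improves this bound to $r_1/2$ for $\|Z\|,\delta\le r$. Choose $\ep_0\le r$ so that Eq.~(\ref{apriori}) gives $\|Z\|<r/2$ for $\ep\le\ep_0$.

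We continue solutions subject to $\iint(\theta-\theta_0)\theta_0'=0$, adding a multiple of $\theta_0'$ to the equation for $\theta$. Testing the equations with the $x$ derivative of the solution shows that this multiplier is zero, because $\iint\theta_x\theta_0'\ne0$. The same derivative is a zero mode of ${\cal F}''$, transverse to the constraint. Coercivity under the constraint therefore implies stability.

While ${\cal F}''$ is coercive, the linearized elliptic problem is invertible. The implicit function theorem then applies in $H^4$ (in $H^3$ for $\nabla\phi$), which controls our H\"older norms. While the coercivity constant is bounded below, the derivative of the solution along the family grows at most linearly with its norm. A family can thus end only by losing coercivity, or by reaching $\|Z\|=r$ or $\sup|\theta-\theta_0|=r_1$. The last possibility is excluded by the choice of $r$.

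To start, put $j=0$ and replace $(u,w)$ by $(\beta u,\beta w)$ in $f_{\rm s}$. For $\beta=0$ the exact solution is $Z=0$, $\theta=\theta_0$. We raise $\beta$ to $1$ and then increase $j$. For $\ep\ge\ep_0$, Lemmas \ref{linear} and \ref{spin} give $\|Z\|\le C(\|Z\|^2+\delta^2)$, uniformly in $\beta$. By continuity $\|Z\|=O(\delta^2)$. The orbital and spin parts of ${\cal F}''$ are then coercive, and their relative coupling is $O(\delta)$. So for small $\delta$ the family reaches $\ep=\ep_0$.

Beyond this point Eq.~(\ref{apriori}) keeps $\|Z\|<r/2$ and $\ep>0$. The family must therefore end by loss of coercivity, at a current that we call $j_{\rm c}$. Since $\ep_0$ can be taken arbitrarily small, $\ep\to0$ at the end point as $\delta\to0$.

\subsection{The end of the branch}

By Lemma \ref{reduction}, there are solitons arbitrarily close to the end point with $|E|\lesssim M^3$. Take a sequence of these with $\delta\to0$. Then $\|Z\|\to0$, and $\theta-\theta_0\to0$ uniformly. If $\ep/\ep_*$ stayed above a constant larger than one, Eq.~(\ref{root}) would give $\ep-3gA^2\ge c\ep$ everywhere. This would imply $E\ge c\ep\gg M^3$. Thus $\ep/\ep_*\to1$ and $E=\ep_*\,O(\sigma^3)$.

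The essential spectrum of $S$ starts at $\ep$, so $E$ is an eigenvalue. Let $\psi>0$ be its eigenfunction, with $\max\psi=1$. Let $\Theta(x_\pm)=\pm\pi/4$, and fix a small $t_1>0$. Outside the two windows $\delta|x-x_\pm|<t_1$, Eq.~(\ref{root}) gives $\ep-3gA^2-E\ge c\ep_*$, with $c$ depending on $t_1$. The maximum of $\psi$ therefore lies in a window. We take it to be the one at $x_+$; the other is treated in the same way with $A\to-A$.

Comparison with exponentials shows that $\psi=O(e^{-c\delta^{-1/3}})$ outside the doubled windows. Moreover, $\psi'/\psi$ is bounded by a power of $1/\delta$, because $\psi$ is positive and the potential is bounded. For the same reason the integral of $\psi$ near its maximum is at least a power of $\delta$. We multiply $\psi$ by the fourth power of a smooth cutoff that equals one for $\delta|x-x_+|\le2t_1$ and vanishes for $\delta|x-x_+|\ge3t_1$. This makes $\psi$ admissible in Eq.~(\ref{lambda}), and introduces only exponentially small errors below. Let $\langle\cdot\rangle$ be the average with this weight.

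On the support, Eq.~(\ref{root}) and Lemma \ref{spin} give $\sigma|b|\le\omega$ and $W\ge(1-\omega)X^2$ for small $\delta$. Here $\omega\to0$ as $t_1\to0$. By Eq.~(\ref{innerS}),
\begin{equation}
\psi''/\psi=2b-\sigma b^2+\sigma\kappa+O(\sigma^2).
\label{ground}
\end{equation}
Average Eq.~(\ref{inner}) and use $\langle b''\rangle=\langle b\,\psi''/\psi\rangle$. The terms $\sigma\kappa\langle b\rangle$ cancel, leaving
\[
\kappa=-\left\langle\left(1-\tfrac23\sigma b\right)b^2+W\right\rangle+O(\sigma).
\]
This and part (b) show that $\kappa$ is bounded. Equation (\ref{ground}) then gives $\psi''/2\psi=b(1-\frac12\sigma b)+O(\sigma)$, and hence
\[
\lambda\le\left\langle(\psi''/2\psi)^2+X^2\right\rangle+o(1)\le-(1+C\omega)\kappa+o(1).
\]
Letting first $\delta\to0$ and then $t_1\to0$, we find $\limsup\kappa\le-\lambda$. Together with (b), this proves Eq.~(\ref{general}) and completes the proof of the theorem. \qed

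\subsection{The constant $\lambda$}

For an upper bound take $\psi={\rm sech}^6(pX)$, cut off at large $|X|$ as above. The quotient in Eq.~(\ref{lambda}) is $12p^4+(\pi^2/12-5/8)/p^2$. Its minimum over $p$ gives
\[
\lambda\le3\left[3\left(\pi^2/12-5/8\right)^2\right]^{1/3}<1.468 .
\]
For a lower bound, note that $\psi''^2/4\psi\ge b\psi''-b^2\psi$ for any smooth $b$. Partial integration gives $\lambda\ge\inf_X(b''-b^2+X^2)$. Choose $b=\frac92-5/(1+z)$, where now $z=X^2/6$. Then
\[
(1+z)^3\left(b''-b^2+X^2-\tfrac43\right)
=z\left(6z+\tfrac{10}3\right)\left(z-\tfrac35\right)^2+\tfrac{17}{60}z^3+\tfrac9{100}z^2+\tfrac1{20}z+\tfrac1{12}>0 .
\]
Thus $4/3\le\lambda<1.468$.

\subsection{Comparison with the numerical results}

Since $f_{\rm s}\ge0$ and it vanishes in the uniform state, the Freedericksz current at finite $D$ is at least $j_{\rm F}$. The theorem therefore proves that a soliton lowers the critical current below the Freedericksz value in all sufficiently narrow channels. This is the ordering found numerically in Ref.~\cite{KT}.

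The fit of Ref.~\cite{KT}, which was proposed for intermediate widths, does not extend to narrow channels. The limit of $j_{\rm c}D$ is $\pi\sqrt3=5.44$ instead of $4.5$, and $j_{\rm c}D$ falls below this limit as $D$ grows from zero. As the numerical values rise at larger $D$, the product must pass through a minimum. At $D=4\xi_{\rm d}$ the three terms of Eq.~(\ref{main}) give a value between $4.9$ and $5.3$, and the fit gives $5.18$. This agreement is only indicative, since $\sigma\approx0.8$ there.

The mechanism differs from the rotation of the whole soliton that limits the current in bulk liquid \cite{KHT}. For the values (\ref{GL}), the critical mode is concentrated at the points where $\dv$ makes an angle of $45^\circ$ with the flow. These lie at distances $\sqrt2\,{\rm artanh}(1/\sqrt2)\,\xi_{\rm d}=1.25\,\xi_{\rm d}$ from the center. The tilt of $\lh$ at the instability is small, $A_*=(4/5\pi^3)^{1/3}(D/\xi_{\rm d})^{2/3}$.

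\section{Conclusions}

We have determined the soliton-limited current of $^3$He-A in a narrow channel through three orders of its expansion in $D/\xi_{\rm d}$. The result is Eq.~(\ref{main}) in the Ginzburg-Landau region, and Eq.~(\ref{general}) for any coefficients in Eq.~(\ref{energy}) that satisfy (\ref{hyp}). The out-of-plane distortion of $\lh$ makes the Freedericksz transition subcritical at fixed current. The dipole torque of the soliton then lowers the threshold by a relative amount of order $D^{4/3}$. The stiffness of the texture along the flow restores a part of order $D^{16/9}$.

The result is asymptotic, and we have no numerical bound on the remainder at a given $D$. For $D\gtrsim\xi_{\rm d}$ the calculation of Ref.~\cite{KT} remains the available source. As in that work, only textures independent of $z$ were considered, and $D$ must be large compared with the coherence length. The theorem does not exclude strongly distorted stable textures at higher currents.

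\end{document}
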